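\documentclass[aps,prb,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Pairing of attracting identical fermions in strong disorder:\\ finite chains, general lattices, and finite density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of identical fermions with a nearest-neighbor attraction $U$ on a strongly disordered lattice of $N$ sites. Knyazeva and Yudson found the pairing probability for two fermions in a long chain with box-distributed site energies. We extend their result in three directions. First, we solve the chain exactly for every $N$ and every disorder distribution. For the box distribution the answer is an explicit piecewise polynomial in $U$. Second, we obtain the pairing probability on any regular lattice with an error $O(\sqrt{\ln N/N})$, uniformly in the interaction and in the disorder distribution. This proves the conjectured crossover at $U\sim N^{-1/2}$ for box disorder in all dimensions. For Gaussian disorder the attraction needed for binding instead grows as $\sqrt{\ln N}$, and for double-exponential disorder the infinite lattice has a sharp binding transition. Third, we solve the chain with box disorder at any finite density. The crossover then becomes a threshold: the fraction of unpaired fermions is exactly zero below a critical density, which equals $U^2/(1-U)$ for $U\le 1/2$.
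\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Disorder and attraction favor different arrangements of particles on a lattice. A strong random potential localizes the particles \cite{Anderson} at its deepest sites, which typically lie far apart, whereas attraction gathers them together. For identical fermions the two tendencies cannot be reconciled by a double occupation of the deepest site. The structure of the ground state is therefore a nontrivial statistical problem even when the hopping is negligible.

Knyazeva and Yudson \cite{KY} posed this problem for two fermions on a closed chain of $N$ sites, with site energies uniformly distributed on $[0,1]$. From the leading eigenvalue of a transfer matrix they obtained the large-$N$ asymptotics of the probability $P_b$ that the fermions are neighbors. In particular, they found the crossover $P_b\approx1-e^{-NU^2/2}$ as a function of the attraction $U$. Their only exact result at finite $N$ and general $U$ was for $N=4$. They conjectured that the scale $U\sim N^{-1/2}$ holds in any dimension, and they left open the cases of other distributions (notably the Gaussian one) and of a finite fermion density.

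In this Article we address all of these questions. For the chain, Eq.~(\ref{chain}) gives the pairing probability exactly for every $N$ and every distribution. For the box distribution it reduces to the finite sum (\ref{box}), which takes $O(N^2)$ arithmetic operations. For any regular lattice and any distribution, Eq.~(\ref{general}) gives this probability with a controlled error. It proves the conjecture of Ref.~\cite{KY} for box disorder, and it shows that with Gaussian disorder a large cluster breaks the pair at any fixed $U$. Finally, Eqs.~(\ref{threshold})--(\ref{closed}) give the fraction of unpaired fermions in the infinite chain with box disorder at any density.

Several of our tools are known. The volume of the polytope defined by bounds on consecutive sums $V_i+V_{i+1}$ is classically related to the Euler numbers \cite{Stanley,Elkies}. The same quantity appears as the persistence probability of a moving average \cite{MD}, whose generating function for uniform variables is given in Ref.~\cite{AR}. A reduction of related transfer operators to differential equations can be found in Ref.~\cite{EH}. On general lattices we use the Chen--Stein Poisson approximation \cite{AGG}. At finite density we start from the standard effective-field recursion of the random-field Ising chain \cite{DVP,NL,Alava}. The closest calculation known to us is that of Schwab and Chakravarty \cite{SC}, who followed Ref.~\cite{FH} to solve the chain with box disorder and infinite nearest-neighbor \emph{repulsion}.

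Section \ref{model} defines the model. Section \ref{ring} solves the finite chain, section \ref{lattice} treats general lattices and distributions, and section \ref{many} is devoted to many fermions. The remaining questions are listed in the Conclusion.

\section{The model}\label{model}

Let the cluster be a graph of $N$ sites in which each site has $z\ge2$ neighbors. Thus $z=2$ for the closed chain and $z=2d$ for the periodic $d$-dimensional cubic lattice. Limits $N\to\infty$ are taken at fixed $z$. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_i V_in_i-U\sum_{\langle ij\rangle}n_in_j ,\qquad n_i\in\{0,1\},\quad U>0,
\end{equation}
where the second sum runs over the bonds. The potentials $V_i$ are independent, with a density $p(V)$ and a distribution function $F(V)$. We write $S=1-F$ and $(v)_+=\max\{v,0\}$, and $\theta$ is the step function. The box distribution is $p=1$ on $[0,1]$. Limits and order estimates for random quantities are understood in probability.

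Until section \ref{many} there are two fermions. They are bound if they occupy neighboring sites in the ground state, and separated otherwise. The probabilities of these events are $P_b$ and $P_s=1-P_b$. Let $x<y$ be the two lowest potentials in the cluster, and put
\begin{equation}\label{Delta}
\Delta=\min_{\langle ij\rangle}(V_i+V_j)-x-y,\qquad s=x+y+U .
\end{equation}
The best bound configuration has the energy $x+y+\Delta-U$, and a separated one has at least $x+y$. Hence the pair is bound if $\Delta<U$. If $\Delta>U$, the two lowest sites are not neighbors (otherwise $\Delta=0$), and they form the ground state. Ties have zero probability, so
\begin{equation}
P_s=\Prob(\Delta>U).
\end{equation}
We call the two lowest sites marked. The event $\Delta>U$ means that they are not neighbors and that
\begin{enumerate}
\item[(i)] all neighbors of the site with potential $x$ have $V>y+U$;
\item[(ii)] all neighbors of the site with potential $y$ have $V>x+U$;
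\item[(iii)] all bonds between unmarked sites have $V_i+V_j>s$.
\end{enumerate}

\section{Closed chain of arbitrary length}\label{ring}

\subsection{Basic equations}

Let $N\ge4$ and fix $x<y$. Call an unmarked site low if $y<V<x+U$, and high if $V>\max\{y,x+U\}$. A bond between a high site and any unmarked site obeys (iii) automatically. The high sites therefore cut the chain into independent runs of low sites.

The low potentials fill the interval $|V-s/2|<R$ with $R=(x+U-y)_+/2$. Let $T_m(r)$ be the probability that $m$ independent potentials all obey $|V-s/2|<r$ and that each two consecutive ones add up to more than $s$. We set $T_0=1$. Consider the site whose potential is farthest from $s/2$. If this potential is $s/2+r'$, the constraints involving it hold, and the run splits into two independent runs with the parameter $r'$. If it is $s/2-r'$, any constraint involving it fails, which is admissible only for $m=1$. Hence
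\begin{equation}\label{Tm}
T_m(r)=\int_0^r dr'\Big[\delta_{m1}\,p(s/2-r')+p(s/2+r')\sum_{k+l=m-1}T_k(r')T_l(r')\Big].
\end{equation}
Equivalently, the series $T=\sum_mT_m\zeta^m$ solves the Riccati equation
\begin{equation}\label{Riccati}
\partial_rT=\zeta\left[p(s/2-r)+p(s/2+r)\,T^2\right],\qquad T|_{r=0}=1 .
\end{equation}

The marked sites divide the ring into two nonempty arcs. Read an arc from $x$ towards $y$. By (i), its first site has the weight $B=S(y+U)$, and this site is high. By (ii), its last site is high too. The first site is thus followed by any number of blocks, each made of a possibly empty low run and one high site of weight $A=S(\max\{y,x+U\})$. This decomposition is unique, so the generating function of an arc, with a factor $\zeta$ per site, is $\zeta B/[1-\zeta AT(R)]$. The two arcs contain $N-2$ sites in total, and the lowest site has $N$ possible positions. We obtain the exact formula
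\begin{equation}\label{chain}
P_s=N\iint_{x<y}dx\,dy\;p(x)\,p(y)\,S^2(y+U)\;[\zeta^{N-4}]\,\frac1{\left[1-\zeta AT(R)\right]^2},
\end{equation}
where $[\zeta^k]$ extracts the coefficient of $\zeta^k$.

Equation (\ref{Riccati}) also governs the spectrum of the transfer matrix of Ref.~\cite{KY} for a general $p$. Writing an eigenfunction as $\sqrt p\,\psi$, the eigenvalue problem reads $\lambda\psi(V)=\int_{\max\{y,s-V\}}^\infty p\,\psi\,dV'$ for $V>y$. The functions $\psi_\pm(r)=\psi(s/2\pm r)$ then obey $\lambda\psi_\pm'=\pm p(s/2\mp r)\psi_\mp$, with $\psi_+(0)=\psi_-(0)$ and $\lambda\psi_-(R)=A\psi_+(R)$. Their ratio $\psi_+/\psi_-$ is $T$ at $\zeta=1/\lambda$, and the characteristic equation is $\zeta AT(R)=1$.

\subsection{Box distribution}

For the box distribution $P_s=0$ at $U\ge1$, so let $U<1$. Introduce
\begin{equation}
q=1-U,\qquad a=q-x,\qquad b=q-y,\qquad w=U-a+b .
\end{equation}
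The integrand of Eq.~(\ref{chain}) is supported on the triangle $0<b<a<q$, where $B=b$. For $w<0$ we have $T=1$ and $A=b+U$. For $w>0$ we have $A=a$ and $R=w/2$, and Eq.~(\ref{Riccati}) gives $T=\tan(\pi/4+\zeta w/2)$. This is the familiar generating function of the Euler numbers \cite{Stanley,Elkies}. The equation $\zeta aT=1$ is precisely the characteristic equation of Ref.~\cite{KY}, where only its leading root was retained.

To keep the full answer, write $\tan^j(\pi/4+v/2)=\sum_m\gamma_{jm}v^m$. Differentiation in $v$ gives
\begin{equation}\label{gamma}
\gamma_{j0}=1,\qquad \gamma_{j,m+1}=\frac{j\,(\gamma_{j-1,m}+\gamma_{j+1,m})}{2(m+1)} .
\end{equation}
In the region $w>0$ we expand $(1-\zeta aT)^{-2}=\sum_j(j+1)(\zeta aT)^j$. In the region $w<0$ we integrate over $a$ at fixed $v=b+U$. The result is
\begin{equation}\label{box}
P_s=N\sum_{j+m=N-4}(j+1)\,\gamma_{jm}I_{jm}+\theta(1-2U)\,N(N-3)\int_U^{q}(q-v)(v-U)^2v^{N-4}\,dv ,
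\end{equation}
with $I_{jm}=\int_0^qda\int_0^Udw\;a^jw^m(a+w-U)_+^2$. For $U\le1/2$ the rectangle of integration contains the whole triangle $a+w<U$. Subtracting the integral of $a^jw^m(a+w-U)^2$ over this triangle from that over the rectangle, we find
\begin{equation}\label{Ismall}
I_{jm}=\frac{q^{j+1}U^{m+1}}{m+1}\left[\frac{q^2}{j+3}-\frac{2qU}{(j+2)(m+2)}+\frac{2U^2}{(j+1)(m+2)(m+3)}\right]-\frac{2\,j!\,m!}{N!}\,U^N .
\end{equation}
For $U\ge1/2$ we have $w>0$ throughout $0<b<a<q$. Expanding $w^m$ in powers of $a-b$ gives
\begin{equation}\label{Ilarge}
I_{jm}=\sum_{l=0}^m\frac{2(-1)^l\,m!\;U^{m-l}q^{\,j+l+4}}{(m-l)!\,(l+3)!\,(j+l+4)} .
\end{equation}
Equations (\ref{gamma})--(\ref{Ilarge}) evaluate the $N$-dimensional volume that defines $P_s$ in $O(N^2)$ arithmetic operations.

\subsection{The simplest cases, $N=4,5,6$}

For these sizes the coefficient in Eq.~(\ref{chain}) equals $1$, $2a$, and $3a^2+2aw$ at $w>0$, and $1$, $2(a+w)$, and $3(a+w)^2$ at $w<0$. Integration yields
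\begin{align}
N=4:\quad&P_s=\tfrac13(1-U)^4,\nonumber\\
N=5:\quad&P_s=\tfrac23(1-U)^5-\tfrac16(1-2U)_+^5,\\
N=6:\quad&P_s=\tfrac1{30}\left[(25-U)(1-U)^5-(7-2U)(1-2U)_+^5\right].\nonumber
\end{align}
The first line is the result of Ref.~\cite{KY}. All three lines reproduce the value $P_b(0)=2/(N-1)$ and the slope $P_b'(0)=2N(N-3)/[(N-1)(N-2)]$ found there. Note that $P_b$ is not a single polynomial in $U$, as was expected in Ref.~\cite{KY}: already for $N=5$ it has two polynomial branches that join at $U=1/2$.

\section{Arbitrary lattice and disorder}\label{lattice}

\subsection{Basic equations}

We use the following form of Theorem 1 of Ref.~\cite{AGG}. Let $\chi_i\in\{0,1\}$ be finitely many random variables, and let each $\chi_i$ be independent of the family of all $\chi_k$ with $k$ outside a set $\mathcal B_i\ni i$. Put
\begin{equation}
\Lambda=\sum_i\langle\chi_i\rangle,\qquad
\beta=\sum_i\Big[\sum_{k\in\mathcal B_i}\langle\chi_i\rangle\langle\chi_k\rangle+\sum_{k\in\mathcal B_i,\,k\ne i}\langle\chi_i\chi_k\rangle\Big].
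\end{equation}
Then the total variation distance between the law of $\sum_i\chi_i$ and the Poisson law with mean $\Lambda$ is at most $2\beta$, and
\begin{equation}\label{CS}
\Big|\Prob\Big(\sum\nolimits_i\chi_i=0\Big)-e^{-\Lambda}\Big|\le\beta/\Lambda .
\end{equation}
The bonds that violate (iii) need not be Poisson distributed, because one deep site may produce several of them. We therefore count local minima of the potential.

Fix $x$, $y$, and the positions of the marked sites. The other potentials are then independent, with the tail $S_y(V)=\min\{1,S(V)/S(y)\}$. Give the marked sites auxiliary potentials from the same distribution, so that the random field is homogeneous. In this field call a site a \emph{trap} if it is lower than all its neighbors and belongs to a bond with $V_i+V_j<s$. If such bonds exist, so does a trap, namely the lower end of the bond with the smallest sum. The probability that a given site is a trap is
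\begin{equation}\label{g}
g(x,y)=\int_{y<V<s/2}\frac{p(V)\,dV}{S(y)}\left[S_y^z(V)-S_y^z(s-V)\right].
\end{equation}
Let $h=1-S_y(s/2)$. Among a site and its $z$ neighbors, at least two lie below $s/2$ with probability at least $h^2$. Given this event, the central site is the lowest one with probability $1/(z+1)$, and it is then a trap. Thus
\begin{equation}\label{hg}
h\le\sqrt{(z+1)g}
\end{equation}
for every $p$. This inequality is what makes the error bound below independent of the distribution.

A ball of radius 2 contains at most $D=z^2+1$ sites. The positions of the marked sites are uniform and independent of $x$ and $y$. Except with probability at most $z^2/(N-1)$ they are at distance 3 or more, which we now assume. Conditions (i) and (ii) then involve disjoint sets of sites, and they hold with probability $S_y^z(y+U)S_y^z(x+U)$.

Let $\mathcal K$ be the set of at most $2D$ sites within distance 2 of the marked ones, and let $\mathcal C$ be the event that there is no trap outside $\mathcal K$. This event is independent of (i) and (ii). Condition (iii) implies $\mathcal C$. If $\mathcal C$ holds but (iii) fails, there is a trap in $\mathcal K$, which has probability at most $2Dg$.

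Apply Eq.~(\ref{CS}) to the indicators of traps outside $\mathcal K$, with $\mathcal B_i$ the ball of radius 2. Here $\Lambda=(N-|\mathcal K|)g$, so $|e^{-\Lambda}-e^{-Ng}|\le2Dg$. Two neighbors cannot both be traps. For sites $i$ and $k$ at distance 2, a trap at $k$ requires $V_k<s/2$, which is independent of $\chi_i$; hence $\langle\chi_i\chi_k\rangle\le gh$. It follows that $\beta\le\Lambda D(g+h)$. Collecting the errors, the conditional probability of separation differs from $S_y^z(y+U)S_y^z(x+U)e^{-Ng}$ by at most $D(5g+h)$.

If $g\le2D\ln N/N$, this error is $O(\sqrt{\ln N/N})$ by Eq.~(\ref{hg}). For larger $g$, choose greedily at least $(N-2D)/D$ sites outside $\mathcal K$ at mutual distances 3 or more. Their trap indicators are independent, so $\Prob(\mathcal C)\le e^{-g(N-2D)/D}\le1/N$ for $N\ge4D$. Since also $e^{-Ng}\le1/N$, the error is at most $1/N$. Averaging over $x$ and $y$, we arrive at
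\begin{equation}\label{general}
P_s=N(N-1)\iint_{x<y}dx\,dy\;p(x)p(y)\,S^{N-2}(y)\,S_y^z(y+U)\,S_y^z(x+U)\,e^{-Ng(x,y)}+O\Big(\sqrt{\frac{\ln N}N}\Big).
\end{equation}
The constant in the error term depends only on $z$. In particular, to this accuracy the geometry of the cluster enters only through $N$ and $z$.

The formula simplifies when $F(y+U)\to0$. All the functions $S_y$ in Eqs.~(\ref{g}) and (\ref{general}) then tend to 1, and the bracket in Eq.~(\ref{g}) equals $z[S_y(V)-S_y(s-V)][1+o(1)]$ by the mean value theorem. Therefore
\begin{equation}\label{simple}
P_s=\Big\langle\exp\Big\{-\frac{zN}2\,Q\,[1+o(1)]\Big\}\Big\rangle+o(1),\qquad
Q=\Prob(V+V'<s;\ V,V'>y),
\end{equation}
where $V$ and $V'$ are independent with the density $p$, and the average is over $x$ and $y$. The variables $\xi=NF(x)$ and $\xi'=NF(y)$ have the joint density $(1-1/N)(1-\xi'/N)^{N-2}$, which tends to $e^{-\xi'}$ on $0<\xi<\xi'$.

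\subsection{Crossover}

First let the potential have a lower edge at zero, with $F(V)\simeq cV^\alpha$ as $V\to0^+$, where $c,\alpha>0$. Take $U=uN^{-1/(2\alpha)}$ with $u>0$ fixed. Then $x,y=O(N^{-1/\alpha})$, so $s\simeq U$ and $F(y+U)\to0$. Dropping the restriction $V,V'>y$ changes $Q$ by at most $2F(y)F(s)=O(N^{-3/2})$. Thus $Q\simeq\int_0^sF(s-V)\,dF(V)$, which is asymptotically a beta integral, and
\begin{equation}\label{edge}
P_s=\exp\left[-\frac{zc^2\,\Gamma^2(1+\alpha)}{2\,\Gamma(1+2\alpha)}\,NU^{2\alpha}\right]+o(1).
\end{equation}
The remainder is uniform in $U$, because $P_s$ is monotonic and the limit decreases continuously from 1 to 0. For box disorder on the cubic lattice we get $P_s=e^{-dNU^2/2}+o(1)$, which proves the conjecture of Ref.~\cite{KY}. The exponent of the crossover scale $N^{-1/(2\alpha)}$ does not depend on the dimension, but it does depend on the edge of the distribution.

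Next let $p$ be Gaussian with zero mean and unit variance. Define $L\simeq\sqrt{2\ln N}$ by $F(-L)=1/N$. The Gaussian tail obeys $NF(-L+v/L)\to e^v$ locally uniformly in $v$. Hence $x+y=-2L+[\ln(\xi\xi')+o(1)]/L$. Choose
\begin{equation}\label{Ugauss}
U=(2-\sqrt2)\,L+\sqrt2\,u/L .
\end{equation}
Then $y+U\simeq-(\sqrt2-1)L$, so Eq.~(\ref{simple}) applies. The sum $V+V'$ is Gaussian with variance 2, which gives
\begin{equation}
N\Prob(V+V'<s)=NF(s/\sqrt2)=e^u(\xi\xi')^{1/\sqrt2}\,[1+o(1)] .
\end{equation}
Given $V+V'<s$, the sum equals $s+O(1/L)$, while the difference $V-V'$ is independent of the sum. Both potentials are thus $-L/\sqrt2+O(1)$, far above $y\simeq-L$, and the restriction $V,V'>y$ is immaterial. We conclude that
\begin{equation}\label{gauss}
P_s\to\int_0^\infty d\xi'\,e^{-\xi'}\int_0^{\xi'}d\xi\;\exp\left[-\frac z2\,e^u\,(\xi\xi')^{1/\sqrt2}\right].
\end{equation}
The right-hand side decreases from 1 to 0 as $u$ runs over the real line. The crossover lies at $U\simeq(2-\sqrt2)\sqrt{2\ln N}$ and has a width of order $1/\sqrt{\ln N}$. At any fixed $U$ we have $P_b\to0$, which is the opposite of the behavior for box disorder.

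\subsection{Binding in an infinite cluster}

We now determine the distributions for which an arbitrarily weak attraction binds the pair, that is, for which $\Delta\to0$. Let $\omega(t)$ be the smallest solution of $F(\omega)=e^{-t}$, and put $t=\ln N$. A bond touches at most $2z-2$ others, so a greedy choice gives at least $N/4$ disjoint bonds. Consequently, with probability tending to 1, some bond has both ends below $\omega(t/4)$. Also with probability tending to 1, no bond has both ends below $\omega(0.55t)$, and $\omega(2t)<x<y<\omega(0.9t)$. Under these conditions
\begin{equation}\label{sandwich}
\omega(0.55t)-\omega(0.9t)\le\Delta\le2\left[\omega(t/4)-\omega(2t)\right].
\end{equation}
If $\omega(t/2)-\omega(t)\to0$, the upper bound tends to zero. Conversely, if $\Delta\to0$, the lower bound tends to zero along $t=\ln N$. Since $\omega$ is monotonic and $0.55/0.9<2/3$, this gives $\omega(2t/3)-\omega(t)\to0$ for real $t\to\infty$. Using the last relation twice, we recover $\omega(t/2)-\omega(t)\to0$. Hence
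\begin{equation}\label{criterion}
\lim_{N\to\infty}P_b=1\ \text{ for all }U>0\quad\Longleftrightarrow\quad\lim_{t\to\infty}\left[\omega(t/2)-\omega(t)\right]=0 .
\end{equation}
Every potential bounded from below satisfies this criterion.

A marginal case is the double-exponential distribution $F(V)=\exp(-e^{-V})$, which plays a similar role in the parabolic Anderson model \cite{GM}. Here the variables $E_i=e^{-V_i}$ are exponentially distributed, and both $x$ and $y$ equal $-\ln\ln N+o(1)$. Fix $\delta>0$. With probability tending to 1, all bonds have $E_i+E_j<(1+\delta)\ln N$, and one of the disjoint bonds has $E_i,E_j>\frac12(1-\delta)\ln N$. As $E_iE_j\le(E_i+E_j)^2/4$, the largest product $E_iE_j$ is $(\frac12\ln N)^2[1+o(1)]$. This means that $\Delta\to2\ln2$, so on every regular lattice there is a sharp transition,
\begin{equation}
\lim_{N\to\infty}P_b=\theta(U-2\ln2),\qquad U\ne2\ln2 .
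\end{equation}

\subsection{Nonzero hopping}

Add to Eq.~(\ref{H}) a nearest-neighbor hopping of amplitude $J$, and define $P_b$ as the mean weight of bound configurations in the quantum ground state. For two fermions the hopping term has norm at most $2z|J|$ and no diagonal elements. Taking the classical ground state as a trial state, we see that the expectation of $H$ in the quantum ground state exceeds the classical minimum by at most $2z|J|$. By section \ref{model}, every configuration of the other type (separated if the classical ground state is bound, and vice versa) lies at least $|\Delta-U|$ above that minimum. The total weight of such configurations is therefore at most $2z|J|/|\Delta-U|$.

The limiting laws of $\Delta$ given by Eqs.~(\ref{edge}) and (\ref{gauss}) are continuous. These two equations thus remain valid for $J=o(N^{-1/(2\alpha)})$ and $J=o(1/L)$, respectively. For Gaussian disorder $\Delta\to\infty$, so $P_b\to0$ at any fixed $U$ and $J$.

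\section{Many fermions}\label{many}

We return to $J=0$ and take the box distribution with $0<U<1$. Let there be $M$ fermions. Call a fermion single if none of its neighboring sites is occupied, and let $P_s$ be the mean fraction of single fermions in the ground state. For $M=2$ this is the previous definition.

\subsection{Low filling of an arbitrary lattice}

Call a bond active if $V_i+V_j<U$. \emph{If the ground state contains at least two single fermions, then both ends of every active bond are occupied.} Indeed, removing a single fermion lowers the energy, since $V>0$. Filling the one or two empty ends of an active bond lowers it too, and the fermions needed for this can be taken from the single ones outside that bond.

The fraction of sites that belong to active bonds tends to
\begin{equation}\label{rho0}
\rho_0=\int_0^U\left[1-(1-v)^z\right]dv=\frac{zU^2}2+O(U^3),
\end{equation}
by the law of large numbers for variables with a finite range of dependence. Hence, on any regular lattice with $\lim M/N<\rho_0$, at most one fermion is single with probability tending to 1.

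Now keep $M$ and $\Lambda=zNU^2/4$ fixed. The number $K$ of active bonds has the mean $\Lambda$. It is asymptotically Poisson distributed, because $\beta=O(NU^3)$ for the indicators of active bonds. Put $\delta=N^{-3/4}$. With probability tending to 1, the following three statements hold:
\begin{enumerate}
\item[(a)] the $M$ lowest potentials are below $\delta/2$;
\item[(b)] no bond has $U\le V_i+V_j\le U+\delta$ [the mean number of such bonds is $O(NU\delta)$];
\item[(c)] no three connected sites all have $V<M^2U$ [the mean number of such triples is $O(NU^3)$].
\end{enumerate}
By (a), the ground state energy is below $M\delta/2$, so each occupied site has $V<M\delta/2+M(M-1)U/2<M^2U$. By (c), the ground state consists of single fermions and pairs. By (a) and (b), a pair on an inactive bond would gain energy by moving to two of the $M$ lowest sites. All pairs thus sit on active bonds, and the statement in italics shows that their number is $\min\{K,\lfloor M/2\rfloor\}$. Therefore
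\begin{equation}\label{few}
P_s\to1-\frac2M\sum_{k=0}^\infty\frac{\Lambda^ke^{-\Lambda}}{k!}\,\min\{k,\lfloor M/2\rfloor\}.
\end{equation}

\subsection{Chain at finite density: basic equations}

Consider the closed chain with $M/N\to\rho\in(0,1)$. We first minimize $H_\mu=H-\mu\sum_in_i$ and then return to a fixed number of fermions.

For an open chain, let $X_i$ be the amount by which occupying site $i+1$ lowers the minimal energy of the sites $j\le i$, including the bond $(i,i+1)$. With site $i+1$ empty, occupying site $i$ gains the energy $\eta=\mu-V_i+X_{i-1}$. With site $i+1$ occupied, it gains $\eta+U$. Hence $X_i=(\eta+U)_+-(\eta)_+$, or
\begin{equation}\label{recursion}
X_i=\min\left\{U,\,(X_{i-1}+\mu+U-V_i)_+\right\}.
\end{equation}
This is the zero-temperature form of the recursion used in Refs.~\cite{DVP,NL,Alava}.

A sufficiently long block of sites has a positive probability that its increments $\mu+U-V_i$ all have the same sign and add up to more than $U$ in modulus. After such a block, $X$ equals $0$ or $U$ whatever its earlier value. The recursion therefore forgets its initial condition exponentially fast and has a unique stationary law. The same block also works for nearby values of $\mu$, so the stationary $X$ is almost surely continuous at any given $\mu$.

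On the ring, fix the occupations at the two ends of a long segment to their ground state values. The interior is then an open chain with initial values $X\in\{0,U\}$. Up to an exponentially small probability, the occupations near its middle depend only on the potentials in the segment. The frequencies of local patterns thus obey the law of large numbers, and their limits are given by the stationary law.

Let $X$ and $X'$ be the independent stationary fields acting on a site from the left and from the right. The site is occupied if and only if $V<\mu+X+X'$. If it is occupied, its left neighbor is empty exactly when $X=0$, and similarly on the right. For $\mu\le1-U$ the densities of all fermions and of single fermions are then
\begin{equation}\label{densities}
\rho(\mu)=\Prob(V<\mu+X+X'),\qquad\rho_s(\mu)=(\mu)_+\left[\Prob(X=0)\right]^2 .
\end{equation}
The function $\rho(\mu)$ is continuous and nondecreasing, with $\rho(-U)=0$ and $\rho(1-U)=1$.

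To return to fixed $M$, choose $\mu$ with $\rho(\mu)=\rho$. Let $\sigma$ and $\sigma_\mu$ be the sets of occupied sites in the ground states at fixed $M$ and at fixed $\mu$. Adding or removing $o(N)$ fermions turns $\sigma_\mu$ into an $M$-particle state, so $H_\mu(\sigma)\le H_\mu(\sigma_\mu)+o(N)$. For an attractive interaction, any two sets obey
\begin{equation}
H_\mu(\sigma\cup\sigma')+H_\mu(\sigma\cap\sigma')\le H_\mu(\sigma)+H_\mu(\sigma'),
\end{equation}
as is checked bond by bond. Apply this at the chemical potential $\mu+\delta$, with $\delta>0$ and $\sigma'=\sigma_{\mu+\delta}$. Minimality of $\sigma'$ gives $H_{\mu+\delta}(\sigma\cap\sigma')\le H_{\mu+\delta}(\sigma)$, whence
\begin{equation}
\delta\,|\sigma\setminus\sigma'|\le H_\mu(\sigma)-H_\mu(\sigma\cap\sigma')\le H_\mu(\sigma)-H_\mu(\sigma_\mu)=o(N).
\end{equation}
So $\sigma$ and $\sigma'$ differ on $|\sigma'|-|\sigma|+2|\sigma\setminus\sigma'|=N[\rho(\mu+\delta)-\rho(\mu)]+o(N)$ sites. The same argument applies with $\sigma_\mu$ in place of $\sigma$. Letting $\delta\to0$, we find that $\sigma$ and $\sigma_\mu$ differ on $o(N)$ sites. Consequently $P_s\to\rho_s(\mu)/\rho$.

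\subsection{Solution of the integral equation}

Since $\rho_s=0$ for $\mu\le0$, we need the stationary law only for $0\le\mu<1-U$. Put
\begin{equation}
\tau=1-U-\mu,\qquad Y=U-X,\qquad G(v)=\Prob(Y\ge v).
\end{equation}
The variable $Y$ obeys Eq.~(\ref{recursion}) with the increments $\tau-(1-V_i)$. As $Y+\tau\le1$, stationarity means that
\begin{equation}\label{inteq}
G(v)=\left\langle(Y+\tau-v)_+\right\rangle=\int_{v-\tau}^UG(v')\,dv',\qquad0<v\le U,
\end{equation}
with $G=1$ for $v\le0$. The solution is unique, because a solution of the homogeneous problem ($G=0$ for $v\le0$) obeys $\sup|G|\le U\sup|G|$.

Introduce the functions
\begin{equation}
f_0(v)=\sum_{0\le l<v/\tau}\frac{(-1)^l(v-l\tau)^l}{l!},\qquad
f_1(v)=\sum_{0\le l<v/\tau}\frac{(-1)^l(v-l\tau)^{l+1}}{l!},
\end{equation}
which vanish for $v\le0$. The first is the standard solution of the delay equation $f_0'(v)=-f_0(v-\tau)$, $v>0$, with $f_0=1$ on $(0,\tau]$. Their Laplace transforms are $(k+e^{-k\tau})^{-1}$ and $(k+e^{-k\tau})^{-2}$, so $f_1$ is the convolution of $f_0$ with itself.

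For any constant $\kappa$, the function $\tilde G(v)=f_0(v+\tau)-\kappa f_0(v)$ equals 1 on $(-\tau,0]$ and obeys the delay equation for $v>0$. Hence $\int_{v-\tau}^U\tilde G\,dv'=\tilde G(v)-\tilde G(U+\tau)$, and Eq.~(\ref{inteq}) holds if $\tilde G(U+\tau)=0$. Thus, for $-\tau<v\le U$,
\begin{equation}\label{G}
G(v)=f_0(v+\tau)-\kappa f_0(v),\qquad\kappa=\frac{f_0(U+2\tau)}{f_0(U+\tau)} .
\end{equation}
The denominator cannot vanish, since otherwise $f_0$ would solve the homogeneous problem.

The two quantities in Eq.~(\ref{densities}) follow. First, $\Prob(X=0)=G(U)$. Second, a site is empty when $1-V<Y+Y'+\tau-U$, and the right-hand side never exceeds 1. Therefore
\begin{equation}\label{convolution}
1-\rho=\left\langle(Y+Y'+\tau-U)_+\right\rangle=\int_{-\tau}^UG(v)\,G(U-\tau-v)\,dv .
\end{equation}
Since $\tilde G=0$ below $-\tau$, this is the convolution of $\tilde G$ with itself at the point $U-\tau$, and it is expressed through $f_1$.

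\subsection{Results and discussion}

Define the critical density $\rho_c=\rho(\mu=0)$. In the infinite chain
\begin{equation}\label{threshold}
P_s=0\qquad\text{for }0<\rho\le\rho_c .
\end{equation}
For $\rho_c\le\rho<1$, Eqs.~(\ref{densities}), (\ref{G}), and (\ref{convolution}) give the answer in parametric form,
\begin{equation}\label{parametric}
\begin{aligned}
\rho&=1-f_1(U+\tau)+2\kappa f_1(U)-\kappa^2f_1(U-\tau),\\
P_s&=\frac{1-U-\tau}{\rho}\left[f_0(U+\tau)-\kappa f_0(U)\right]^2,
\end{aligned}
\qquad0<\tau\le1-U .
\end{equation}
The value $\tau=1-U$ gives $\rho_c$. Above $\rho_c$ we have $P_s>0$, because $\mu>0$ and blocks of negative increments give $\Prob(X=0)>0$. These formulas cover all densities and all $0<U<1$.

For $U\le1/2$ the parameter can be eliminated in the range $U\le\tau\le1-U$. There
\begin{equation}
\begin{gathered}
f_0(U)=1,\qquad f_0(U+\tau)=1-U,\qquad f_0(U+2\tau)=\mu+U^2/2,\\
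f_1(U-\tau)=0,\qquad f_1(U)=U,\qquad f_1(U+\tau)=1-\mu-U^2 .
\end{gathered}
\end{equation}
It follows that $\rho=[\mu(1+U)+U^2]/(1-U)$ and $G(U)=(1-\rho-U^2/2)/(1+U)$. The end point $\tau=U$ corresponds to $\rho=1-\rho_c$. We finally obtain
\begin{equation}\label{closed}
\rho_c=\frac{U^2}{1-U},\qquad
P_s=\frac{1-U}{(1+U)^3}\left(1-\rho-\frac{U^2}2\right)^2\left(1-\frac{\rho_c}\rho\right)_+,\qquad U\le\frac12,\quad0<\rho\le1-\rho_c .
\end{equation}

At $U\to0$ this gives $P_s=(1-\rho)^2$, the value for independently occupied sites. At small $U$ and $\rho$ it becomes $P_s\approx(1-U^2/\rho)_+$. The same expression follows from Eq.~(\ref{few}) at $z=2$ and large $M$, where the Poisson law concentrates and $P_s\approx(1-2\Lambda/M)_+$. Equation (\ref{few}) thus shows how the smooth two-particle crossover $e^{-NU^2/2}$ of Ref.~\cite{KY} sharpens into a threshold as fermions are added.

The threshold has a simple meaning. A single fermion always has a positive energy, whereas the chain contains a finite density of places where a group of fermions has a negative energy. These places are filled first, and $\rho_c$ is their total capacity.

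\section{Conclusion and open problems}\label{conclusion}

We have found the pairing probability of two identical fermions exactly on a closed chain of any length, and with a uniformly vanishing error on any regular lattice, in both cases for an arbitrary disorder density. The outcome is controlled by the low-energy tail of the disorder. With growing $N$ the attraction needed for binding tends to zero for a potential bounded from below, stays finite for the double-exponential distribution, and diverges for the Gaussian one. For box disorder we have also treated any fixed number of fermions on any regular lattice, and any finite density in the chain.

Some questions remain. The error in Eq.~(\ref{general}) is additive, so for $d>1$ this formula does not describe exponentially small values of $P_s$. At finite density in $d>1$ we have only the lower bound (\ref{rho0}) on the extent of the fully paired regime. Finally, our estimate of the hopping effects concerns two fermions, and for bounded disorder it is useful only at small hopping. It would be interesting to learn how a fixed nonzero hopping rounds the threshold at $\rho_c$.

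\end{document}
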